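\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Stabd}{\operatorname{Stab}^\dagger}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tH}{\widetilde H}
\newcommand{\oP}{\overline{\Phi}}

\numberwithin{equation}{section}
\theoremstyle{plain}
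\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Birational maps of moduli spaces in positive characteristic]
{Birational maps of moduli spaces of sheaves on K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $p\ge5$ two smooth projective moduli spaces of stable sheaves or complexes on K3 surfaces, of dimension at least $4$, are birational if and only if a covariant or contravariant Fourier--Mukai transform matches their Mukai vectors. The transform can be chosen to induce the action of any given birational map on $H^2$. Outside one explicit superspecial case, it induces the map itself.
\end{abstract}

\maketitle

\section{Introduction}

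Let $k$ be an algebraically closed field and $X$ a projective K3 surface over $k$. The algebraic Mukai lattice of $X$ is $N(X):=\ZZ\oplus\Pic(X)\oplus\ZZ$ with the form
$$
\la (x_0,x_1,x_2),(y_0,y_1,y_2)\ra:=(x_1\cdot y_1)-x_0y_2-x_2y_0 .
$$
An object $E$ of the bounded derived category $\mathbf D(X)$ has the Mukai vector $v(E):=\ch(E)\sqrt{\td_X}\in N(X)$. Throughout the paper, $v\in N(X)$ is primitive and $\la v^2\ra=2n-2\ge2$.

Let $\Stabd(X)$ be Bridgeland's distinguished component of the space of stability conditions. For a generic $\sigma\in\Stabd(X)$, the moduli space $M_\sigma(v)$ of $\sigma$-stable objects with Mukai vector $v$ is a smooth projective variety of dimension $2n$. Examples are the moduli spaces $M_H(v)$ of stable sheaves for a generic polarization $H$, and in particular the Hilbert scheme $\Hilb^n_X$.

By a \emph{Fourier--Mukai transform} $\Phi:\mathbf D(X)\to\mathbf D(X')$ we mean either an exact $k$-linear equivalence (the covariant case) or its composition with the derived dual (the contravariant case). We set $\epsilon(\Phi):=1$ in the first case and $\epsilon(\Phi):=-1$ in the second. The induced isometry of Mukai lattices is denoted by $\oP$. Over the complex numbers, these transforms govern the birational classification of moduli spaces.

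\begin{thm}[Bayer--Macr\`i {\cite[Cor. 1.3]{BM2}}]\label{thm:BM}
Assume that $k=\CC$. Then $M_\sigma(v)$ and $M_{\sigma'}(v')$ are birational if and only if $\oP(v)=v'$ for some Fourier--Mukai transform $\Phi:\mathbf D(X)\to\mathbf D(X')$.
\end{thm}

Yoshioka \cite{Y2} refined this for complex K3 surfaces of Picard number $1$. Given a birational map of moduli spaces of stable sheaves, he found a transform which preserves the stability of a general sheaf and has the same action on $H^2$ as the given map. Both results depend on Hodge theory, through Markman's work on monodromy and the derived Torelli theorem. We prove both of them in characteristic $p\ge5$, with no condition on the Picard number, the height, or the size of $n$ relative to $p$.

\begin{defn}
A pair $(X,v)$ in characteristic $p$ is \emph{exceptional} if $X$ is superspecial (supersingular of Artin invariant $1$) and $\la v,N(X)\ra\subset p\ZZ$.
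\end{defn}

There is only one superspecial K3 surface in each characteristic, and an exceptional pair has $p\mid n-1$. Let $\theta_v$ be Mukai's homomorphism from $v^\perp$ to the second $\ell$-adic cohomology of $M_\sigma(v)$.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be K3 surfaces over an algebraically closed field of characteristic $p\ge5$. Let $M=M_\sigma(v)$ and $M'=M_{\sigma'}(v')$ be moduli spaces on $X$ and $X'$ as above.
\begin{enumerate}
\item[(1)] $M$ and $M'$ are birational if and only if $\oP(v)=v'$ for some Fourier--Mukai transform $\Phi:\mathbf D(X)\to\mathbf D(X')$.
\item[(2)] Let $\varphi:M\dashrightarrow M'$ be a birational map. There is a Fourier--Mukai transform $\Phi$ such that $E\mapsto\Phi(E)$ is a birational map $\psi:M\dashrightarrow M'$ and
$$
\varphi_*\circ\theta_v=\psi_*\circ\theta_v=\theta_{v'}\circ\epsilon(\Phi)\oP .
$$
\item[(3)] If $(X,v)$ is not exceptional, then $\psi=\varphi$ in \textup{(2)}.
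\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Keep the assumptions of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(1)] If $M$ and $M'$ are birational, for instance if $\Hilb^n_X$ and $\Hilb^n_{X'}$ are, then $\mathbf D(X)\cong\mathbf D(X')$. For a given $X$ this leaves finitely many $X'$. If $X$ is supersingular, then $X'\cong X$.
\item[(2)] $M$ is birational to the Hilbert scheme of points of some K3 surface if and only if there is $w\in N(X)$ with $\la w^2\ra=0$ and $\la v,w\ra=1$.
\end{enumerate}
\end{cor}

The method does not cover $p=2,3$. For an exceptional pair, we do not know whether an automorphism of $M$ acting trivially on $H^2$ is the identity. This is the only reason for the hypothesis in (3).

We outline the proof. Each of the two surfaces lifts to characteristic $0$, but $\varphi$ will not lift to an arbitrary pair of liftings. So the liftings have to be chosen together. We first use wall-crossing to replace $\varphi$ by an isomorphism. We then show that $\theta_v$ is an isomorphism on integral crystalline cohomology. This allows us to carry the period of a lifting of $X$ through $\varphi$ to the period of a lifting of $X'$, and $\varphi$ lifts to the resulting pair. A supersingular surface cannot be lifted with all its line bundles. In that case we first choose presentations of $M$ and $M'$ as moduli spaces of sheaves which are in general position modulo $p$. Markman's theorem on the generic fiber then gives an isometry of Mukai lattices, which we realize by a transform on the special fiber.

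This choice of liftings is not available for an exceptional pair. There we show that $\varphi$ preserves a divisor which is birationally a $\mathbb P^1$-bundle over a moduli space of dimension $2n-2$. The smaller moduli space is not exceptional, and we recover $\Phi$ from it.

There are several earlier results in positive characteristic. Lieblich and Olsson \cite{LO1,LO2} determined the Fourier--Mukai partners of a K3 surface by a lifting argument. Charles \cite{Ch2} studied $M_H(v)$ and $\theta_v$ by lifting. Fu and Li \cite{FuL} proved that on a supersingular surface $M_H(v)$ is birational to $\Hilb^n_X$ if $v$ is coprime to $p$. Yang \cite{Ya} developed the deformation theory of varieties of $K3^{[n]}$-type for $p>n+1$, and proved a crystalline Torelli theorem for the supersingular ones. Minamide, Yanagida and Yoshioka \cite{MYY} studied wall-crossing over arbitrary fields. The wall-crossing in this paper follows the ideas of \cite{BM2} and \cite{Y2}. The new steps are the simultaneous lifting (Proposition \ref{prop:lift}) and the treatment of exceptional pairs (subsection \ref{subsect:exc}).

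In section \ref{sect:sheaves}, we specialize some properties of $M_H(v)$ from characteristic $0$. In section \ref{sect:stab}, we carry out the wall-crossing. In section \ref{sect:witt}, we lift isomorphisms of moduli spaces to the Witt vectors. Theorem \ref{thm:main} is proved in section \ref{sect:birat}. The appendix contains a dimension estimate.

\section{Moduli of stable sheaves.}\label{sect:sheaves}

{\bf Notation.}
\begin{enumerate}
\item From now on $k$ has characteristic $p\ge5$, $W:=W(k)$, and $\ell$ is any prime different from $p$.
\item We set $\varrho_X:=(0,0,1)$, $1_X:=(1,0,0)$ and $e^\eta:=(1,\eta,(\eta^2)/2)$.
\item The $\ell$-adic and crystalline Mukai lattices are
$$
\tH_\ell(X):=\ZZ_\ell\oplus H^2(X,\ZZ_\ell(1))\oplus\ZZ_\ell,\qquad
\tH_\cris(X):=W\oplus H^2_\cris(X/W)\oplus W .
$$
They are unimodular. We write $v^\perp$, $v^\perp_\ell$, $v^\perp_\cris$ for the orthogonal complements of $v$ in $N(X)$, $\tH_\ell(X)$, $\tH_\cris(X)$.
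\item We set $\tH_\dR(X):=\tH_\cris(X)/p$. It contains the line $F^2(X):=H^0(X,\Omega^2_X)$, which is orthogonal to $N(X)$. The map $N(X)/p\to\tH_\dR(X)$ is injective \cite{Og1}. A Fourier--Mukai transform induces isometries of all these lattices and preserves $F^2$ \cite[\S2]{LO1}.
\item Either $X$ has finite height and Picard number at most $20$, or $X$ is supersingular and has Picard number $22$ \cite{Ch1}. In the second case $\Pic(X)$ has discriminant $-p^{2\sigma_0}$, where $1\le\sigma_0\le10$ is the Artin invariant.
\item A \emph{lifting} is a smooth projective lifting over a complete discrete valuation ring of characteristic $0$ with residue field $k$. Its \emph{complex fiber} is obtained by descending the generic fiber, with the finitely many data in use, to a finitely generated field and embedding that field in $\CC$.
\item A birational map $\varphi$ of smooth projective varieties with trivial canonical bundle is an isomorphism in codimension $1$. We denote by $\varphi_*$ the induced isomorphisms of $\NS$ and of $\ell$-adic $H^2$.
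\end{enumerate}

\subsection{Results over the complex numbers.}

Assume that $r:=\rk v>0$. An ample divisor $H$ is \emph{generic} if no $D\ne0$ in $\Pic(X)$ satisfies $(D\cdot H)=0$ and $(D^2)\ge-r^2(\la v^2\ra+2r^2)/4$. Then every semistable sheaf with Mukai vector $v$ is stable. Moreover stability is unchanged when we tensor by a line bundle or move the ray of $H$ slightly. If $\mathcal E$ is a quasi-universal family of similitude $d$ on $X\times M_H(v)$ and $\la x,v\ra=0$, then $\theta_v(x)$ is the degree $2$ part of
$$
\tfrac1d\,p_{M_H(v)*}\bigl(\ch(\mathcal E)\,p_X^*(\sqrt{\td_X}\,x^\vee)\bigr).
$$

\begin{defn}
$\mathcal U(v)$ is the set of $u\in N(X)$ such that either $\la u^2\ra=-2$ and $\la u,v\ra=0$, or $\la u^2\ra=0$ and $\la u,v\ra\in\{1,2\}$. We write $\overline u$ for the orthogonal projection of $u$ to $v^\perp\otimes\QQ$.
\end{defn}

\begin{thm}\label{thm:C}
Let $M=M_H(v)$ be a moduli space on a complex K3 surface $X$, with $H$ generic.
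\begin{enumerate}
\item[(1)] \textup{(\cite{Y1}, \cite{Ma1})} $M$ is an irreducible symplectic manifold deformation equivalent to $\Hilb^n_X$, and $H^*(M,\ZZ)$ is torsion free. The map $\theta_v$ is an isomorphism of Hodge structures from the orthogonal complement of $v$ in $H^*(X,\ZZ)$ to $H^2(M,\ZZ)$, and
\begin{equation}\label{eq:Fujiki}
\theta_v(x)^{2n}=c_n\la x^2\ra^n,\qquad c_n:=(2n)!/(2^nn!).
\end{equation}
\item[(2)] \textup{(\cite[Thms. 12.3, 12.4]{BM2})} For $u\in\mathcal U(v)$, one of $\pm\theta_v(\overline u)$ is pseudo-effective.
\item[(3)] \textup{(\cite[\S9]{Ma2})} For an isomorphism $\varphi:M\to M_{H'}(v')$, the map $\theta_{v'}^{-1}\varphi_*\theta_v$ extends to a Hodge isometry $H^*(X,\ZZ)\to H^*(X',\ZZ)$ sending $v$ to $\pm v'$.
\item[(4)] \textup{(\cite{Be}, \cite[Thm. 2.1]{HT})} An automorphism of $M$ acting trivially on $H^2(M,\ZZ)$ is the identity.
\end{enumerate}
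\end{thm}

Polarizing \eqref{eq:Fujiki}, we get
\begin{equation}\label{eq:Fujiki2}
\theta_v(y)\theta_v(z)\theta_v(x)^{2n-2}
=\frac{c_n\la x^2\ra^{n-2}}{2n-1}\bigl(\la x^2\ra\la y,z\ra+(2n-2)\la x,y\ra\la x,z\ra\bigr).
\end{equation}

\subsection{Specialization.}

We return to $k$. A subgroup of $\Pic(X)$ of rank at most $10$ containing an ample class extends to some lifting of $X$ \cite[Prop. A.1]{LO1}. Given a lifting of $(X,c_1(v),H)$ with $H$ generic, the relative moduli space is projective \cite{La}. It is smooth, because the trace identifies the obstruction to deforming a simple sheaf with the obstruction to deforming its determinant. Thus it is a lifting of $M_H(v)$. It carries Mukai's nowhere degenerate $2$-form, and $H$ is still generic on the complex fiber.

\begin{lem}[cf. {\cite[Thm. 2.4]{Ch2}}]\label{lem:special}
Assume that $\rk v>0$ and that $H$ is generic, and set $M:=M_H(v)$.
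\begin{enumerate}
\item[(1)] $M$ is a smooth projective variety of dimension $2n$ with a nowhere degenerate $2$-form. The map $\theta_v:v^\perp_\ell\to H^2(M,\ZZ_\ell(1))$ is an isomorphism, and \eqref{eq:Fujiki} holds in $\ell$-adic and in rational crystalline cohomology.
\item[(2)] $\theta_v:v^\perp\otimes\QQ\to\NS(M)\otimes\QQ$ is an isomorphism.
\item[(3)] For $u\in\mathcal U(v)$, one of $\pm\theta_v(\overline u)$ is pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Theorem \ref{thm:C} (1) by choosing a lifting.

(2) Assume that $\theta_v(y)$ is the class of a divisor, and fix $x\in v^\perp$ with $\la x^2\ra\neq0$. The left hand side of \eqref{eq:Fujiki2} is the degree of $\theta_v(z)$ on a fixed $1$-cycle. Since $\theta_v$ is an algebraic correspondence, this degree is $\la a,z\ra$ for some $a\in N(X)\otimes\QQ$ and all $z\in v^\perp_\ell$. Taking $z=x$, we see that $\la x,y\ra\in\QQ$. Then \eqref{eq:Fujiki2} shows that $y\in\QQ a+\QQ x+\QQ v$.

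(3) Take a lifting to which $c_1(u)$ also extends, and a relatively ample class $A$ on the lifting of $M$. For one choice of sign and all rational $t>0$, a multiple of $\pm\theta_v(\overline u)+tA$ is effective on the generic fiber. By semicontinuity the same holds on $M$.
\end{proof}

\section{Bridgeland stability conditions and wall-crossing.}\label{sect:stab}

\subsection{Stability conditions.}

Let $\mathcal P^+$ be the connected component containing $e^{\sqrt{-1}H}$ of the set of $\mho\in N(X)\otimes\CC$ whose real and imaginary parts span a positive definite plane. Let $\mathcal P_0^+\subset\mathcal P^+$ be the complement of the hyperplanes orthogonal to $(-2)$-vectors. For $\sigma\in\Stabd(X)$ we write $Z_\sigma=\la\mho_\sigma,\,\cdot\,\ra$ and
$$
\xi(\sigma):=\mathrm{Im}\bigl(\mho_\sigma/Z_\sigma(v)\bigr)\in v^\perp\otimes\RR .
$$
A Fourier--Mukai transform is \emph{admissible} if it takes $\Stabd(X)$ to $\Stabd(X')$. Let $\Aut^0(X)$ be the group of covariant admissible autoequivalences acting trivially on $\tH_\ell(X)$. We use the following standard facts.

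\begin{enumerate}
\item[(S1)] The map $\sigma\mapsto\mho_\sigma$ is a covering $\Stabd(X)\to\mathcal P_0^+$, and $\Aut^0(X)$ acts transitively on its fibers \cite{Br}.
\item[(S2)] The following \emph{elementary} transforms are admissible: shifts, isomorphisms, tensor products by line bundles, the derived dual, the spherical twists by $\cO_C(-1)$ for $(-2)$-curves $C$, and the transforms given by universal sheaves on fine moduli K3 surfaces $M_A(w)$, where $\la w^2\ra=0$, $\rk w>0$ and $A$ is generic \cite{Br,Ha}.
\item[(S3)] The $\sigma$-semistable objects of a given class and phase form an algebraic stack of finite type. The $\sigma$ for which some object of class $v$ is strictly semistable form a locally finite union of closed walls. Each wall is contained in $\{\la\xi(\sigma),a\ra=0\}$ for some $a\in N(X)\setminus\QQ v$. We call $\sigma$ \emph{generic} if it lies on no wall. The space $M_\sigma(v)$ is constant on each chamber of generic points. If $\rk v>0$ and $H$ is generic, then $M_H(v)=M_\sigma(v)$ for the geometric stability condition with $\mho_\sigma=e^{(-m+t\sqrt{-1})H}$, $t\gg m\gg0$ \cite{Br,To,BM1}.
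\item[(S4)] Let a projective curve $C$ parametrize $\sigma$-semistable objects of class $v$. Then $\theta_v(\xi(\sigma))\cdot C\ge0$. Equality holds if and only if two general members of the family are $S$-equivalent \cite[Lem. 3.3]{BM1}.
\end{enumerate}

The cited papers work over $\CC$, but the proofs apply over $k$. They use Serre duality, the Hodge index theorem, the inequality $\la v(E)^2\ra\ge-2$ for stable $E$, and the boundedness and existence of semistable sheaves. See \cite{MYY,BL} for stability conditions and their moduli over arbitrary fields, and \cite{LO1} for the surfaces $M_A(w)$. The Torelli theorem in the proof of (S1) is not needed. It is applied there to a product of reflections in $(-2)$-curves which preserves the ample cone, and such a product is the identity.

The map $\xi$ is open. Its image is the component $P^+(v)$ of $\{x\in v^\perp\otimes\RR\mid\la x^2\ra>0\}$ on which $v/\la v^2\ra+\sqrt{-1}x\in\mathcal P^+$. An admissible $\Phi$ with $\oP(v)=v'$ induces an isomorphism $M_\sigma(v)\to M_{\Phi(\sigma)}(v')$, under which
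\begin{equation}\label{eq:funct}
\xi(\Phi(\sigma))=\epsilon(\Phi)\oP(\xi(\sigma)),\qquad
\theta_v=\theta_{v'}\circ\epsilon(\Phi)\oP .
\end{equation}
In particular $\epsilon(\Phi)\oP$ takes $P^+(v)$ to $P^+(v')$. We say that $x\in P^+(v)$ is \emph{very general} if $x^\perp\cap N(X)=\ZZ v$.

\begin{lem}\label{lem:fiber}
If $\xi(\sigma)=\xi(\tau)$ is very general, then an element of $\Aut^0(X)$ induces an isomorphism $M_\sigma(v)\to M_\tau(v)$.
\end{lem}

\begin{proof}
Set $x:=\xi(\sigma)$. Using the action of $\CC$, we may assume that $Z_\sigma(v)=Z_\tau(v)=1$. Consider the vectors $y+\sqrt{-1}x\in\mathcal P^+$ with $\la y,v\ra=1$. They form a convex set, since $x^\perp$ has exactly one positive direction. As $x$ is very general, this set lies in $\mathcal P_0^+$ and its preimage meets no wall. Lift the segment from $\mho_\sigma$ to $\mho_\tau$ to a path starting at $\sigma$, and apply (S1) to its end point.
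\end{proof}

\subsection{Presentations as moduli spaces of sheaves.}

\begin{defn}
A \emph{Gieseker model} of $M_\sigma(v)$ consists of a covariant admissible $\Phi:\mathbf D(X)\to\mathbf D(X_1)$ and a generic $H$ on $X_1$, such that $v_1:=\oP(v)$ has positive rank and $\Phi$ induces an isomorphism $M_\sigma(v)\to M_H(v_1)$. Its \emph{frame} is the triple
$$
\lambda_1:=\oP^{-1}(\varrho_{X_1}),\quad \lambda_2:=\oP^{-1}(1_{X_1}),\quad \lambda_3:=\oP^{-1}(0,H,0).
$$
\end{defn}

\begin{lem}\label{lem:model}
Let $\sigma$ be generic.
\begin{enumerate}
\item[(1)] $M_\sigma(v)$ has a Gieseker model. Hence Lemma \ref{lem:special} holds for $M_\sigma(v)$.
\item[(2)] Assume that $X$ is supersingular, and let $V\subset\tH_\dR(X)$ be a subspace of dimension at most $5$. Then there is a Gieseker model whose frame is linearly independent in $\tH_\dR(X)/V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image under $\xi$ of the chamber of $\sigma$ is an open cone $\Omega\subset P^+(v)$. Every point of $\Omega$ is orthogonal to a real isotropic line in $N(X)\otimes\RR$, and the lines $\RR e^\beta$ are dense among such lines. So the hyperplane $(e^\beta)^\perp$ meets $\Omega$ for all $\beta$ in a nonempty open subset of $\Pic(X)\otimes\RR$.

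Fix $\eta_0\in\Pic(X)$. Choose a large prime $m\equiv1\bmod p$ and a class $\eta\equiv\eta_0\bmod p$ such that $\eta/m$ lies in this open set. Adding $pA_0$ or $2pA_0$ to $\eta$ if necessary, for a fixed ample $A_0$, we may assume that $m\nmid(\eta^2)/2$. Then
$$
w:=(m^2,m\eta,(\eta^2)/2)
$$
is isotropic, $\la w,N(X)\ra=\ZZ$, and $w\equiv e^{\eta_0}\bmod p$. For a generic $A$, $X_1:=M_A(w)$ is a fine moduli space. Let $\Phi:\mathbf D(X)\to\mathbf D(X_1)$ be the associated transform, shifted so that $v_1$ has rank $|\la v,w\ra|$. This rank is not zero, since $w^\perp$ meets $\Omega$ and contains no positive definite plane.

The map $h(D):=(0,D,(D\cdot c_1(v_1))/\rk v_1)$ is an isometry from $\Pic(X_1)\otimes\RR$ to the orthogonal complement of $v_1$ and $\varrho_{X_1}$. For the stability conditions at the end of (S3), the ray of $\xi$ tends to that of $h(H)$ as $t\to\infty$. In particular $h$ identifies the positive cone of $X_1$ with $P^+(v_1)\cap\varrho_{X_1}^\perp$, and the latter meets $\oP(\Omega)$. After composing $\Phi$ with twists by sheaves $\cO_C(-1)$, we find a generic ample $H$ with $h(H)\in\oP(\Omega)$. So $\oP(\Omega)$ meets the image under $\xi$ of the chamber of $M_H(v_1)$. Now Lemma \ref{lem:fiber} proves (1).

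(2) The images of $N(X)$ and $\Pic(X)$ in $\tH_\dR(X)$ span subspaces of dimension at least $24-\sigma_0\ge14$ and $22-\sigma_0\ge12$. The vectors $e^\eta$ span $N(X)/p$, because the intersection form is not zero modulo $p$. The same holds on $X_1$. We first choose $\eta_0$ with $e^{\eta_0}\notin V$, so that $\lambda_1=\pm w\notin V$. Tensoring by $\cO_{X_1}(-\eta)$ keeps $\lambda_1$ and changes $\lambda_2$ to $\oP^{-1}(e^\eta)$. So we can arrange that $\lambda_2\notin V+k\lambda_1$. Finally we may replace $H$ by $pjH+\eta$ for any $\eta$ and $j\gg0$. So we can arrange that $\lambda_3\notin V+k\lambda_1+k\lambda_2$.
\end{proof}

\subsection{The movable cone.}

Let $\sigma$ be generic. By (S4) and the openness of $\xi$, the class $\theta_v(\xi(\sigma))$ is ample. By Lemma \ref{lem:special} (3) and \eqref{eq:Fujiki2}, the ample cone meets no hyperplane $u^\perp$ with $u\in\mathcal U(v)$. These hyperplanes are locally finite in $P^+(v)$. We denote by $\cC(\sigma)$ the connected component of their complement which contains $\xi(\sigma)$.

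Over $\CC$, the next proposition is essentially contained in \cite{BM2}, and the stability conditions $\sigma_x$ below are taken from there. We give a direct proof over $k$.

\begin{prop}\label{prop:mov}
Let $\sigma$ be generic.
\begin{enumerate}
\item[(1)] If $\tau$ is generic and $\xi(\tau)\in\cC(\sigma)$, then an element of $\Aut^0(X)$ induces a birational map $M_\sigma(v)\dashrightarrow M_\tau(v)$ which commutes with $\theta_v$.
\item[(2)] $\theta_v(\cC(\sigma))$ is the interior of the movable cone $\Mov(M_\sigma(v))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Set $\cC:=\cC(\sigma)$. For $x\in\cC$, the vector $v/\la v^2\ra+\sqrt{-1}x$ lies in $\mathcal P_0^+$. Since $\cC$ is convex, these vectors lift to a continuous family $\sigma_x\in\Stabd(X)$ with $\xi(\sigma_x)=x$. By Lemma \ref{lem:fiber}, we may assume that $\sigma=\sigma_{x_0}$ and $\tau=\sigma_{x_1}$ with $x_0,x_1$ very general. The segment $[x_0,x_1]$ has finitely many points $x$ for which $\sigma_x$ is on a wall. It suffices to show that, at such a point, the strictly $\sigma_x$-semistable objects have codimension at least $2$ in both adjacent moduli spaces.

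Let $a_1,\dots,a_m$ be the classes of the pairwise non-isomorphic stable factors of such an object. Since $v$ is primitive, $m\ge2$. We have $\la x,a_j\ra=0$, $\la v,a_j\ra>0$ and $\sum_j\la v,a_j\ra\le\la v^2\ra$. By Lemma \ref{lem:codim}, the codimension is at least
$$
1+\frac12\Bigl(\la v^2\ra-\sum_j(\la a_j^2\ra+2)\Bigr)\ \ge\ 1+\frac12\sum_j\bigl(\la a_j,v-a_j\ra-2\bigr).
$$
So it is enough to prove that $\la a,b\ra\ge3$ whenever $v=a+b$ with $a,b\in x^\perp\cap N(X)$ and $\la v,a\ra,\la v,b\ra>0$. If $\la a^2\ra<0$, then $\la a,b\ra=\la v,a\ra-\la a^2\ra\ge3$. If $\la a^2\ra=0$, then $\la a,b\ra=\la v,a\ra\ge3$, because $a\notin\mathcal U(v)$. The same applies to $b$. In the remaining case $a$ and $b$ lie in the same component of the positive cone of $x^\perp$. They are not proportional, as $v$ is primitive. Hence $\la a,b\ra^2>\la a^2\ra\la b^2\ra\ge4$.

(2) We omit $\theta_v$ from the notation. By (1), a very general $z\in\cC$ is ample on a model isomorphic to $M_\sigma(v)$ in codimension $1$. So $\cC$ lies in the interior of $\Mov$. If the inclusion is strict, there is a point $x\in\partial\cC$ in the interior of $\Mov$. Then $y:=x-h$ is movable for some small $h\in\cC$.

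On the model where $z$ is ample we have $y\cdot z^{2n-1}\ge0$, that is, $\la y,z\ra\ge0$. Letting $z\to x$, we get $\la x^2\ra\ge\la h,x\ra>0$. Hence $x\in u^\perp$ for some $u\in\mathcal U(v)$. Let $\delta=\pm\overline u$ be pseudo-effective, so that $\la h,\delta\ra>0$. On the same models we have $y\cdot\delta\cdot z^{2n-2}\ge0$. Letting $z\to x$ in \eqref{eq:Fujiki2}, we get $0\le\la y,\delta\ra=-\la h,\delta\ra$, a contradiction.
\end{proof}

For a birational map $\varphi:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$ we set
$$
g_\varphi:=\theta_{v'}^{-1}\circ\varphi_*\circ\theta_v .
$$
It is an isomorphism $v^\perp_\ell\to v'^\perp_\ell$ which takes $v^\perp\otimes\QQ$ onto $v'^\perp\otimes\QQ$. In particular $X$ and $X'$ have the same Picard number.

\begin{cor}\label{cor:iso}
There is a birational map $\beta:M_\tau(v)\dashrightarrow M_\sigma(v)$ commuting with $\theta_v$ such that $\varphi\circ\beta$ is an isomorphism. The map $g_\varphi$ is an isometry and takes $\cC(\sigma)$ onto $\cC(\sigma')$.
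\end{cor}

\begin{proof}
Since $\varphi_*$ preserves movable cones, $g_\varphi(\cC(\sigma))=\cC(\sigma')$. Choose a very general $x\in\cC(\sigma)$ such that $\varphi_*\theta_v(x)$ is ample, and set $\tau:=\sigma_x$. Let $\beta$ be given by Proposition \ref{prop:mov} (1). Then $\varphi\circ\beta$ takes an ample class to an ample class, so it is an isomorphism. By \eqref{eq:Fujiki}, $g_\varphi$ multiplies the quadratic form by an $n$-th root of unity. Evaluating on a rational ample class, we see that this root of unity is $1$.
\end{proof}

\section{Liftings to the Witt vectors.}\label{sect:witt}

\subsection{Periods of K3 surfaces.}

A formal lifting of $X$ over $W$ has a Hodge filtration on $H^2_\cris(X/W)$. This gives a bijection between formal liftings and isotropic direct summands of rank $1$ lifting $F^2(X)$. A line bundle extends to the lifting if and only if its class is orthogonal to the summand (\cite[\S1]{Og1}, \cite[\S5]{NO}).

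Accordingly, a \emph{period} of $(X,v,H)$ is an isotropic vector $f\in\tH_\cris(X)$ which is orthogonal to $v$, $\varrho_X$, $1_X$, $(0,H,0)$ and whose reduction spans $F^2(X)$. Periods up to units correspond to liftings of $(X,c_1(v),H)$ over $W$. If $X$ has finite height, there is a lifting over $W$ to which all line bundles extend \cite[Cor. 4.2]{LM}. In general we use the following form of Hensel's lemma.

\begin{lem}\label{lem:hensel}
Assume that the reductions of $y_1,\dots,y_m\in\tH_\cris(X)$ are orthogonal to $F^2(X)$ and linearly independent modulo $F^2(X)$. Then there is an isotropic $f\in\tH_\cris(X)$, orthogonal to all $y_i$, whose reduction spans $F^2(X)$.
\end{lem}

\begin{proof}
A generator of $F^2(X)$ solves the equations $\la f^2\ra=0$, $\la f,y_i\ra=0$ modulo $p$, and their differentials at this point are linearly independent.
\end{proof}

\begin{lem}\label{lem:Wlift}
Assume that $(X,v)$ is not exceptional. If $X$ is supersingular, then the reduction of $v$ is not in $F^2(X)$. In all cases $M_\sigma(v)$ has a Gieseker model which lifts over $W$.
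\end{lem}

\begin{proof}
We may assume that $X$ is supersingular. The reduction of $v$ is not zero. If it lies in $F^2(X)$, then $\la v,N(X)\ra\subset p\ZZ$, and $F^2(X)$ is spanned by the class of a line bundle. The latter happens only if $X$ is superspecial \cite{Og1}, so $(X,v)$ would be exceptional. Now apply Lemma \ref{lem:model} (2) to $V=kv+F^2(X)$, and Lemma \ref{lem:hensel} to $v,\lambda_1,\lambda_2,\lambda_3$.
\end{proof}

\subsection{Periods of moduli spaces.}

We use the following results of Fontaine--Laffaille and Fontaine--Messing \cite{FL,FM}. Let $\mathcal Y$ be smooth and projective over $W$, with special fiber $Y$ and geometric generic fiber $\overline Y$, and let $i\le p-2$.
\begin{enumerate}
\item[(F1)] $\dim_kH^i_\dR(Y)=\dim_{\mathbb F_p}H^i(\overline Y,\mathbb F_p)$.
\item[(F2)] If $H^i(\overline Y,\ZZ_p)$ is torsion free, then $H^i_\cris(Y/W)$ is the corresponding strongly divisible lattice. For weights in $[0,p-2]$, the correspondence between Galois stable lattices and strongly divisible lattices is an exact equivalence.
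\end{enumerate}
After inverting $p$, the comparison commutes with algebraic correspondences (see \cite{Ni}). Since $p\ge5$, all this applies for $i\le2$, whatever the dimension of $Y$.

\begin{lem}\label{lem:cris}
Assume that $(X,v)$ is not exceptional, and set $M:=M_\sigma(v)$.
\begin{enumerate}
\item[(1)] $H^1(M,\cO_M)=H^0(M,\Omega^1_M)=0$ and $\dim H^0(M,\Omega^2_M)=1$.
\item[(2)] $\theta_v$ is an isomorphism $v^\perp_\cris\to H^2_\cris(M/W)$. Its reduction takes $F^2(X)$ onto the line $H^0(M,\Omega^2_M)\subset H^2_\dR(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:Wlift}, we may assume that $M=M_H(v)$ and that $(X,c_1(v),H)$ has a lifting over $W$, with period $f$.

(1) By (F1) and Theorem \ref{thm:C} (1), we have $H^1_\dR(M)=0$ and $\dim H^2_\dR(M)=23$. The Hodge spectral sequence degenerates in total degree less than $p$ \cite{DI}. So in total degree at most $2$, the sum of the Hodge numbers is the same as on the generic fiber. By semicontinuity each of these Hodge numbers is the same.

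(2) After inverting $p$, $\theta_v$ is an isomorphism of filtered Frobenius modules with weights in $[0,2]$. Its $p$-adic \'etale realization is an isomorphism of lattices by Theorem \ref{thm:C} (1). Hence (F2) gives the first claim. As $\theta_v$ respects Hodge filtrations, $\theta_v(f)$ is proportional to the class of Mukai's $2$-form on the lifting. Both classes are nonzero modulo $p$, the second one by (1). So they differ by a unit, and the second claim follows.
\end{proof}

The next lemma is the usual local Torelli argument.

\begin{lem}\label{lem:torelli}
Let $M$ be as in Lemma \ref{lem:cris}. Let $\cM_1,\cM_2$ be liftings of $M$ over $W$, with nowhere degenerate relative $2$-forms $\omega_1,\omega_2$ having the same class in $H^2_\cris(M/W)$. Then the identity of $M$ extends to an isomorphism $\cM_1\to\cM_2$.
\end{lem}

\begin{proof}
Let $\iota$ be an extension modulo $p^m$. Extend it modulo $p^{m+1}$ to maps $\iota_i$ on an affine open cover. On overlaps these differ by $p^mt_{ij}$, where $t$ is a $1$-cocycle with values in $T_M$. Modulo $p^{m+1}$, the crystalline identification of de Rham cohomologies sends $\omega_2$ to the \v Cech--de Rham cocycle
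$$
(\iota_i^*\omega_2,\ \pm p^m\,t_{ij}\lrcorner\,\omega_1,\ 0).
$$
This cocycle is cohomologous to $\omega_1$. Since $H^1(M,\cO_M)=0$, the class of $p^m\,t\lrcorner\,\omega_1$ in $H^1(\cM_1\otimes W/p^{m+1},\Omega^1)$ is zero. Since $H^0(M,\Omega^1_M)=0$, multiplication by $p^m$ embeds $H^1(M,\Omega^1_M)$ in this group. As $\omega_1$ is nowhere degenerate, $t$ is a coboundary, and $\iota$ extends modulo $p^{m+1}$. The resulting formal isomorphism is algebraic by Grothendieck's existence theorem.
\end{proof}

\begin{cor}\label{cor:faithful}
If $(X,v)$ is not exceptional, then a birational automorphism $\gamma$ of $M_\sigma(v)$ acting trivially on $\ell$-adic $H^2$ is the identity.
\end{cor}

\begin{proof}
The map $\gamma$ fixes an ample class, so it is an automorphism. It has finite order, because $H^0(T_M)\cong H^0(\Omega^1_M)=0$. Its characteristic polynomials on $\ell$-adic and crystalline $H^2$ agree, by \cite{KM} and specialization to a finite field. So it acts trivially on $H^2_\cris$. By Lemma \ref{lem:torelli} it extends to the lifting given by Lemma \ref{lem:Wlift}, and Theorem \ref{thm:C} (4) applies.
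\end{proof}

\subsection{Lifting of isomorphisms.}

\begin{prop}\label{prop:lift}
Assume that neither $(X,v)$ nor $(X',v')$ is exceptional, and let $\varphi:M_\sigma(v)\to M_{\sigma'}(v')$ be an isomorphism. Then there are Gieseker models of both spaces, and liftings of them over $W$, such that $\varphi$ extends to an isomorphism of the relative moduli spaces. If $X$ has finite height, the liftings can be chosen so that all line bundles on both surfaces extend.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cris}, $g:=\theta_{v'}^{-1}\varphi_*\theta_v$ is an isomorphism $v^\perp_\cris\to v'^\perp_\cris$ whose reduction takes $F^2(X)$ to $F^2(X')$. It is an isometry by the argument of Corollary \ref{cor:iso}. It suffices to find Gieseker models and a period $f$ of the first one such that $g(f)$ is a period of the second one. Indeed $\theta_v(f)$ and $\theta_{v'}(g(f))=\varphi_*\theta_v(f)$ are then the classes of nowhere degenerate $2$-forms on the two relative moduli spaces, and Lemma \ref{lem:torelli} applies.

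Assume that $X$ has finite height. Take any Gieseker models, and a period $f$ orthogonal to $N(X)$. Then $g(f)$ is orthogonal to $v'$ and to $g(v^\perp\otimes\QQ)=v'^\perp\otimes\QQ$. So it is a period orthogonal to $N(X')$.

Assume that $X$, and hence $X'$, is supersingular. The dual module of $v^\perp_\cris$ is $\tH_\cris(X)/Wv$. Therefore $g$ induces an isomorphism
$$
\hat g:\tH_\cris(X)/Wv\to\tH_\cris(X')/Wv',\qquad \la\hat g(y),g(z)\ra=\la y,z\ra\quad(z\in v^\perp_\cris).
$$
By Lemmas \ref{lem:model} and \ref{lem:Wlift}, there is a Gieseker model of $M_\sigma(v)$ such that
$$
V:=F^2(X)+kv+k\lambda_1+k\lambda_2+k\lambda_3
$$
has dimension $5$. Let $V'\subset\tH_\dR(X')$ be the $5$-dimensional subspace containing $v'$ with $V'/kv'=\hat g(V/kv)$. By Lemma \ref{lem:model} again, there is a Gieseker model of $M_{\sigma'}(v')$ whose frame $\lambda_1',\lambda_2',\lambda_3'$ is linearly independent modulo $V'$. Choose $\mu_i\in\tH_\cris(X)$ with $\hat g(\mu_i)=\lambda_i'$.

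The reductions of the seven vectors $v,\lambda_i,\mu_i$ are linearly independent modulo $F^2(X)$. They are orthogonal to $F^2(X)$; for $\mu_i$ this holds because $\lambda_i'$ is orthogonal to $F^2(X')$. Let $f$ be the vector given by Lemma \ref{lem:hensel}. It is a period of the first model. Since $\la g(f),\lambda_i'\ra=\la f,\mu_i\ra=0$, the vector $g(f)$ is a period of the second one.
\end{proof}

\section{Birational correspondences.}\label{sect:birat}

\subsection{Isometries induced by Fourier--Mukai transforms.}

The reduction in the following proof is the one used by Lieblich and Olsson \cite{LO1}.

\begin{lem}\label{lem:realize}
Let $G:\tH_\ell(X)\to\tH_\ell(X')$ be an isometry with $G(N(X))=N(X')$. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $G$ is induced by a Fourier--Mukai transform.
\item[(b)] $X$ is supersingular, and $G|_{N(X)}$ extends to an isomorphism $\tH_\cris(X)\to\tH_\cris(X')$.
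\item[(c)] $X$ and $X'$ have liftings over $W$ to which all line bundles extend, and $G$ comes from a Hodge isometry of the integral Mukai lattices of the complex fibers.
\end{enumerate}
Then $G=\oP$ for an admissible Fourier--Mukai transform $\Phi$.
\end{lem}

\begin{proof}
Each condition is preserved when we compose $G$ with an elementary transform. For (c), note that the surfaces $M_A(w)$ and their universal sheaves extend over $W$, and that reflections in algebraic classes are Hodge isometries.

Set $w:=G^{-1}(\varrho_{X'})$. Then $\la w^2\ra=0$ and $\la w,N(X)\ra=\ZZ$. Using a line bundle, the transform given by ideal sheaves of points, and a shift, we may assume that $\rk w>0$. Replacing $X$ by $M_A(w)$, we get $G(\varrho_X)=\varrho_{X'}$. Tensoring by a line bundle, we get $G(1_X)=1_{X'}$. Using the dual and twists by sheaves $\cO_C(-1)$, we may finally assume that $G$ preserves the ample cones.

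Now $G$ is induced by an isomorphism $X\to X'$. In case (a) this is the main theorem of \cite{LO2}. In case (b) it is Ogus's crystalline Torelli theorem \cite{Og2}. In case (c), the complex Torelli theorem gives an isomorphism of geometric generic fibers which preserves relatively ample classes, and it specializes by the theorem of Matsusaka and Mumford \cite{MM}.
\end{proof}

\begin{cor}\label{cor:reflection}
For $u\in\mathcal U(v)$ there is an admissible $\Phi_u:\mathbf D(X)\to\mathbf D(X)$ such that $\oP_u(v)=v$ and $\epsilon(\Phi_u)\oP_u$ acts on $v^\perp_\ell$ as the reflection in $\overline u$.
\end{cor}

\begin{proof}
If $\la u^2\ra=-2$, set $G(y):=y+\la y,u\ra u$. Otherwise, replacing $u$ by $2u$ if necessary, we assume that $\la u,v\ra=2$ and set
$$
G(y):=-y+\la y,u\ra v+\bigl(\la y,v\ra-(n-1)\la y,u\ra\bigr)u .
$$
This map fixes $u$ and $v$, and is $-1$ on their orthogonal complement. Both formulas are integral on every realization of the Mukai lattice, so (b) or (c) of Lemma \ref{lem:realize} holds. Let $\oP_u=G$. On $v^\perp_\ell$, $G$ is the reflection up to sign. The sign is $\epsilon(\Phi_u)$, since both the reflection and $\epsilon(\Phi_u)\oP_u$ preserve $P^+(v)$.
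\end{proof}

The main step towards Theorem \ref{thm:main} is the following.

\begin{prop}\label{prop:key}
For every birational map $\varphi:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$, there is an admissible $\Phi$ such that $\oP(v)=v'$ and $\epsilon(\Phi)\oP=g_\varphi$ on $v^\perp_\ell$.
\end{prop}

\begin{proof}[Proof when neither pair is exceptional]
By Corollary \ref{cor:iso}, Proposition \ref{prop:lift} and \eqref{eq:funct}, we may assume that $\varphi$ is an isomorphism $M_H(v)\to M_{H'}(v')$ which extends to liftings as in Proposition \ref{prop:lift}. By Theorem \ref{thm:C} (3), its action on the complex fibers extends to a Hodge isometry $G$ of integral Mukai lattices with $G(v)=\pm v'$. On each realization, $G$ is $\theta_{v'}^{-1}\varphi_*\theta_v$ on the complement of $v$ and sends $v$ to $\pm v'$.

If $X$ has finite height, then $G$ satisfies (c) of Lemma \ref{lem:realize}. Assume that $X$ is supersingular. Then $G$ takes $N(X)\otimes\QQ$ to $N(X')\otimes\QQ$, and it identifies the lattices $\tH_\ell=N\otimes\ZZ_\ell$ for all $\ell\ne p$. It is also a Galois equivariant isomorphism of the $p$-adic \'etale Mukai lattices of the generic fibers. By (F2), it identifies the lattices $\tH_\cris$. Since $N/p\to\tH_\dR$ is injective, it follows that $G(N(X))=N(X')$. So $G$ satisfies (b).

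In both cases there is an admissible $\Phi$ with $\oP=\pm G$ and $\oP(v)=v'$. The maps $\epsilon(\Phi)\oP$ and $g_\varphi$ agree up to sign on $v^\perp_\ell$, and both take $P^+(v)$ to $P^+(v')$. Hence they are equal.
\end{proof}

\subsection{The exceptional case.}\label{subsect:exc}

We first describe a Brill--Noether divisor (cf. \cite[\S7]{BM2} over $\CC$).

\begin{lem}\label{lem:BN}
Assume that $\la v^2\ra\ge4$. Let $s\in v^\perp$ be a $(-2)$-vector which is positive on $\cC(\sigma)$, and let $x\in P^+(v)$ be a point of $\partial\cC(\sigma)$ with $x^\perp\cap N(X)=\ZZ v+\ZZ s$. For a very general $x_+\in\cC(\sigma)$ close to $x$, there is $\sigma_+$ with $\xi(\sigma_+)=x_+$ such that the following statements hold.
\begin{enumerate}
\item[(1)] There are a moduli space $M_1=M_\tau(v-s)$, an open subset $B\subset M_1$ whose complement has codimension at least $3$, an \'etale locally trivial $\mathbb P^1$-bundle $\pi:Y\to B$, and a monomorphism $j:Y\to M_{\sigma_+}(v)$.
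\item[(2)] The closure $D$ of $j(Y)$ is the only prime divisor covered by curves on which $\theta_v(x)$ has degree $0$. Such a curve through a general point of $D$ is a fiber of $\pi$.
\item[(3)] If $y\in N(X)\otimes\QQ$ is orthogonal to $v$ and $s$, then $j^*\theta_v(y)=\pi^*\theta_{v-s}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0<t<1/\la v^2\ra$ and set $\mho:=v/\la v^2\ra-ts/2+\sqrt{-1}x$. Let $a=\alpha v+\beta s$ satisfy $\la a^2\ra\ge-2$. Then $\la\mho,a\ra=\alpha+t\beta$. If $\alpha\ne0$, then $|\beta|\le|\alpha|\la v^2\ra$, so $\la\mho,a\ra$ has the sign of $\alpha$. In particular $\mho\in\mathcal P_0^+$. Let $\sigma_0$ lie over $\mho$. Let $\sigma_+$ be the nearby point obtained by replacing $x$ by $x_+$, and let $\tau$ be a nearby point which is generic for $v-s$.

The sign computation shows that a $\sigma_0$-semistable object of class $v$ or $v-s$ has one stable factor of class $v-is$ for some $i\geq0$, and that all its other factors have class $s$. Since $x\in s^\perp$, $\sigma_0$ is not generic for $v$. Hence there is a $\sigma_0$-stable object $S$ of class $s$. It is unique for the given phase, as $\chi(S,S')=2$ for any other such object $S'$. By Lemma \ref{lem:codim}, the locus $i\ge2$ has codimension at least $4$ in $M_{\sigma_+}(v)$ and at least $3$ in $M_1:=M_\tau(v-s)$.

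Let $B\subset M_1$ be the set of $\sigma_0$-stable objects. For $F\in B$ we have $\dim\Ext^1(S,F)=\la s,v-s\ra=2$. Let $Y\to B$ parametrize the nonsplit extensions
$$
0\to F\to E\to S\to0 .
$$
The only proper nonzero subobject of $E$ of the same $\sigma_0$-phase is $F$, and $\la x_+,v-s\ra<0$. So $E$ is $\sigma_+$-stable, and we get a morphism $j:Y\to M_{\sigma_+}(v)$. Its image is the locus $i=1$. It is a monomorphism, because $\Hom(E,S)$ is one-dimensional, so that the extension can be recovered from $E$, also in families. Thus $\dim D=2n-1$, and (1) holds.

By (S4), the fibers of $\pi$ have degree $0$. Conversely, a curve of degree $0$ consists of strictly $\sigma_0$-semistable objects, and its general members have the same stable factors. This proves (2). Statement (3) follows from the universal extension, since the term $S$ contributes a multiple of $\la y,s\ra=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in the remaining case]
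By symmetry we may assume that $(X,v)$ is exceptional. Write $g:=g_\varphi$. For Artin invariant $1$, the quadratic form $\la y^2\ra/p$ on the plane $pN(X)^\vee/pN(X)$ over $\mathbb F_p$ is anisotropic \cite{Og1}. Since $v$ is a nonzero element of this plane, $p$ divides $\la v^2\ra=\la v'^2\ra$ exactly once. In particular $\la v^2\ra\ge10$.

\emph{Step 1. Choice of a divisor.}
The even lattice $v^\perp$ has signature $(1,22)$, and its discriminant group is generated by $3$ elements. So it contains a hyperbolic plane \cite[Cor. 1.13.5]{Nik}. Hence there are $s,e\in v^\perp$ with $\la s^2\ra=-2$ and $\la s,e\ra=1$. All elements of $\mathcal U(v)$ are $(-2)$-vectors, since $\la v,N(X)\ra\subset p\ZZ$. Applying reflections in them, we may assume that $s^\perp$ supports a facet of $\cC(\sigma)$ and that $s$ is positive on $\cC(\sigma)$. Pairing with $e$ shows that $\ZZ v+\ZZ s$ is saturated in $N(X)$.

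By Corollary \ref{cor:iso}, $s':=g(s)$ is a rational multiple of $\overline u$ for some $u\in\mathcal U(v')$. If $u$ were isotropic, then $\la\overline u^2\ra=-\la u,v'\ra^2/\la v'^2\ra$ would have odd $p$-adic valuation. This is impossible, as $\la s'^2\ra=-2$. So $s'=\pm u$ is a $(-2)$-vector in $v'^\perp$. If $\alpha v'+\beta s'\in N(X')$ with $\alpha,\beta\in\QQ$, then pairing with $s'$ gives $2\beta\in\ZZ$. Pairing with $g(e)$, which is $2$-adically integral, then gives $\beta\in\ZZ$. So $\ZZ v'+\ZZ s'$ is saturated too.

Take $x$ on the facet with $x^\perp\cap N(X)=\ZZ v+\ZZ s$. We apply Lemma \ref{lem:BN} to $(s,x,x_+)$ and to $(s',g(x),g(x_+))$, and mark the data on the second side by primes. By Proposition \ref{prop:mov} (1), we may replace $\varphi$ by a birational map $M_{\sigma_+}(v)\dashrightarrow M_{\sigma'_+}(v')$ with the same $g$. It takes an ample class to an ample class, so it is an isomorphism.

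\emph{Step 2. Descent to the base.}
By Lemma \ref{lem:BN} (2), $\varphi$ takes $D$ to $D'$ and general fibers of $\pi$ to fibers of $\pi'$. The function field of $B$ is algebraically closed in that of $Y$, and likewise for $B'$. So $\varphi$ induces a birational map $\varphi_1:M_1\dashrightarrow M_1'$.

Let $L\subset N(X)\otimes\QQ$ be the orthogonal complement of $v$ and $s$. We claim that $g_{\varphi_1}=g$ on $L$. A general complete intersection curve $C\subset M_1$ lies in the open subset of $B$ which $\varphi_1$ maps isomorphically into $B'$, because the complement of this subset has codimension at least $2$. Take a curve $\widetilde C\subset Y$ over $C$ through a general point of $Y$. Then $\varphi(j(\widetilde C))$ is the image of a curve in $Y'$ having the same degree over $\varphi_1(C)$ as $\widetilde C$ has over $C$. Lemma \ref{lem:BN} (3), applied on both sides, gives
$$
\theta_{v-s}(y)\cdot C=\theta_{v'-s'}(g(y))\cdot\varphi_1(C)=\theta_{v-s}(g_{\varphi_1}^{-1}g(y))\cdot C\qquad(y\in L).
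$$
By \eqref{eq:Fujiki2}, $y-g_{\varphi_1}^{-1}g(y)$ is orthogonal to every ample class of $M_1$. This proves the claim.

\emph{Step 3. Recovery of $v$.}
Since $\la v-s,s\ra=\la v'-s',s'\ra=2$, neither $(X,v-s)$ nor $(X',v'-s')$ is exceptional. By the case already proved, there is an admissible $\Phi$ with $\oP(v-s)=v'-s'$ and $\epsilon(\Phi)\oP=g$ on $L$. Hence $\oP(s)=\alpha v'+\beta s'$ with $\alpha,\beta\in\ZZ$. As $\oP$ is an isometry,
$$
\alpha\la v^2\ra+2\beta=2,\qquad \alpha^2\la v^2\ra-2\beta^2=-2 .
$$
Eliminating $\beta$, we get $\alpha=0$ or $\alpha(\la v^2\ra-2)=4$. The second case is excluded by $\la v^2\ra\ge10$. Therefore $\oP(s)=s'$ and $\oP(v)=v'$.

If $\epsilon(\Phi)=1$, then $\oP=g$ on $v^\perp$. If $\epsilon(\Phi)=-1$, then $-\oP$ differs from $g$ by the reflection in $s'$, and we compose $\Phi$ with the transform $\Phi_{s'}$ of Corollary \ref{cor:reflection}. This finishes the proof, since $v^\perp$ spans $v^\perp_\ell$ on a supersingular surface.
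\end{proof}

\subsection{Proof of the main theorem.}

\begin{lem}\label{lem:induce}
Let $\Phi$ be admissible with $\oP(v)=v'$ and $\epsilon(\Phi)\oP(\cC(\sigma))=\cC(\sigma')$. Then there is $\Psi\in\Aut^0(X')$ such that $\Psi\circ\Phi$ induces a birational map $\psi:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$ with $g_\psi=\epsilon(\Phi)\oP$.
\end{lem}

\begin{proof}
By \eqref{eq:funct}, $\xi(\Phi(\sigma))\in\cC(\sigma')$. Compose the isomorphism $M_\sigma(v)\to M_{\Phi(\sigma)}(v')$ with the birational map of Proposition \ref{prop:mov} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2) The transform of Proposition \ref{prop:key} satisfies the hypothesis of Lemma \ref{lem:induce}, by Corollary \ref{cor:iso}. Its composition with $\Psi$ is the required transform.

(3) Apply Corollary \ref{cor:faithful} to $\psi^{-1}\circ\varphi$.

(1) One implication follows from (2). Conversely assume that $\oP(v)=v'$. By Lemma \ref{lem:realize} (a), we may assume that $\Phi$ is admissible. Then $\epsilon(\Phi)\oP(\cC(\sigma))$ is a chamber for the hyperplanes $u^\perp$, $u\in\mathcal U(v')$. By Corollary \ref{cor:reflection}, the reflections in these hyperplanes preserve the arrangement. So the group they generate is transitive on the chambers. After composing $\Phi$ with suitable transforms $\Phi_u$, we can apply Lemma \ref{lem:induce}.
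\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Composing with the dual if necessary, we get an equivalence $\mathbf D(X)\cong\mathbf D(X')$. By \cite[Thm. 1.1]{LO1}, $X$ has finitely many Fourier--Mukai partners, and a supersingular $X$ has none besides itself.

(2) If $M$ is birational to $\Hilb^n_{X'}$, take $\Phi$ with $\oP(v)=(1,0,1-n)$ and set $w:=-\oP^{-1}(\varrho_{X'})$. Conversely, given $w$, the proof of Lemma \ref{lem:realize} provides a transform taking $-w$ to the class of a point on some K3 surface. It takes $v$ to a vector of rank $1$, which becomes $(1,0,1-n)$ after tensoring by a line bundle. Now apply Theorem \ref{thm:main} (1).
\end{proof}

\section{Appendix}

We prove the estimate used in Proposition \ref{prop:mov} and Lemma \ref{lem:BN}. The argument is adapted from Crawley-Boevey's count for modules over preprojective algebras \cite{CB}.

\begin{lem}\label{lem:codim}
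Let $\sigma$ be generic for $v$, and let $\sigma_0$ lie in the closure of its chamber. Consider the objects in $M_\sigma(v)$ whose pairwise non-isomorphic $\sigma_0$-stable factors have classes $a_1,\dots,a_m$. They form a subset of codimension at least
$$
1+\frac12\Bigl(\la v^2\ra-\sum_{j=1}^m(\la a_j^2\ra+2)\Bigr).
$$
\end{lem}

\begin{proof}
We work in the abelian category of $\sigma_0$-semistable objects of the given phase, which has finite length. Starting from $E_0:=E$, choose a stable subobject $A_t\subset E_{t-1}$ and set
$$
m_t:=\dim\Hom(A_t,E_{t-1}),\qquad E_t:=E_{t-1}/A_t^{\oplus m_t},
$$
until $E_t=0$. Only finitely many numerical types of such sequences occur, and we fix one. Let $m_t^+$ be the multiplicity at the next occurrence of $A_t$, or $0$ if there is none. Dividing by copies of a different stable object is injective on $\Hom(A_t,-)$. Hence $h_t:=\dim\Hom(A_t,E_t)\le m_t^+$. If $\la v(A_t)^2\ra=-2$, then $\Ext^1(A_t,A_t)=0$, and so $h_t=0$.

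By Serre duality,
$$
\dim\Ext^1(E_t,A_t)-\dim\Hom(E_t,A_t)=\la v(A_t),v(E_t)\ra+h_t .
$$
Therefore, when the stable factors are fixed, the stack of such filtered objects has dimension at most
$$
\sum_t\bigl(m_t\la v(A_t),v(E_t)\ra+m_th_t-m_t^2\bigr)
=\frac{\la v^2\ra}2+\sum_t\Bigl(m_th_t-m_t^2-\frac{m_t^2}2\la v(A_t)^2\ra\Bigr).
$$
Collect the terms of the last sum which belong to one stable factor, of class $a_j$. If $\la a_j^2\ra=-2$, they vanish. Otherwise $\la a_j^2\ra\ge0$ and $\sum(m_tm_t^+-m_t^2)\le-1$. In both cases these terms add up to at most $-(\la a_j^2\ra+2)/2$.

The $j$-th stable factor depends on at most $\la a_j^2\ra+2$ parameters. So the objects in question form a stack of dimension at most $\frac12\la v^2\ra+\frac12\sum_j(\la a_j^2\ra+2)$. The stack of $\sigma$-stable objects of class $v$ has dimension $\la v^2\ra+1$, and the estimate follows.
\end{proof}

\end{document}
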